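\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{subsection}{section}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\fM{\mathfrak{M}}
\newcommand\GG{\mathbb{G}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\lra{\longrightarrow}
\newcommand\Chowq{X/\!/T_0}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Stable log maps and Chow quotients via residues]{Stable Log Maps and Toric Chow Quotients\\ via Residues}
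\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Satriano proved that the normalized Chow quotient of a projective normal toric variety by a rank one subtorus is the coarse space of a stack of two-pointed genus zero stable log maps. We give a short proof. A residue computation shows that every such map is a chain of orbits of the subtorus, each with its natural parameterization. This replaces the tropical curves, smoothings, purity of the branch locus, and resolution of singularities used in the original argument.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The ground field $k$ is algebraically closed of characteristic $0$, and all log structures are fine and saturated (fs).

Let $X$ be a projective normal toric variety with torus $T$ and character lattice $M$, equipped with its standard log structure $\cM_X$. Fix a rank one subtorus $T_0\subset T$ and an isomorphism $\lambda:\GG_m\to T_0$. For every $x\in X$, the orbit map extends to a morphism
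\[
f_x:\PP^1\lra X,\qquad t\longmapsto\lambda(t)x.
\]
If $x\in T$, then $f_x$ is birational onto its image $Z_x$. Following Kapranov, Sturmfels, and Zelevinsky \cite{KSZ}, the \emph{Chow quotient} $\Chowq$ is the closure of $\{[Z_x]: x\in T\}$ in the Chow variety $C(X)$.

Mark the points $0$ and $\infty$ of $\PP^1$. For $x\in T$, these are the only points which $f_x$ sends to the toric boundary, so $f_x$ is a stable log map over the trivial log point. Its discrete data $\Gamma_0=(0,\beta_0,2,\{c_0,c_\infty\})$, listing the genus, curve class, number of markings, and contact orders, do not depend on $x$. Let $\cK=\cK_{\Gamma_0}(X)$ be the stack of all stable log maps with these data, constructed by Chen and Abramovich--Chen \cite{Chen,AC} and by Gross--Siebert \cite{GS}. Our purpose is to give a simpler proof of the following result of Chen and Satriano.

\begin{theorem}[{\cite[Thm 1.1]{CS}}]\label{thm:main}
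Sending a stable log map $f:C\to X$ to the cycle $f_*[C]$ identifies the coarse moduli space of $\cK$ with the normalization of $\Chowq$.
\end{theorem}

The same argument gives their second theorem. Write $\fM_{0,2}(X,\beta_0)$ for the Kontsevich stack, and $\fM$ for the reduced closure in it of $\{f_x:x\in T\}$.

\begin{theorem}[{\cite[Thm 1.3]{CS}}]\label{thm:kontsevich}
Forgetting the log structures exhibits $\cK$ as the normalization of $\fM$.
\end{theorem}

The main difficulty in Theorem \ref{thm:main} is to show that only finitely many points of $\cK$ have a given cycle. In \cite[\S\S3--4]{CS} this takes two stages.\footnote{References to \cite{CS} are to the arXiv version of January 2012. For \cite{AC} we also follow the arXiv numbering.} First, a smoothing of the map and an analysis of its tropical curve show that the source is a chain. Second, the ramification on each component is controlled by purity of the branch locus on the total space of a smoothing, after passing to a toric resolution if $X$ is singular. Irreducibility of $\cK$ is proved by a further argument in \cite[\S2]{CS}.

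We instead solve for the map. Each character of $T$ gives a logarithmic one-form on the source curve, even along components mapping into the boundary of $X$. The contact orders prescribe its residues, and in genus $0$ the residues determine the form. Integrating shows that the source is a chain and that the map is some $f_x$ on every component (Proposition \ref{prop:orbits}). Both irreducibility and finiteness follow at once. The computation takes place on a single curve and is insensitive to the singularities of $X$.

\begin{remark}\label{rmk:credit}
We retain from \cite{CS} the deduction of log smoothness from $H^1(C,\cO_C)=0$, the plan of showing that the cycle map is finite and birational, and the monoid used in the appendix. These steps are all proved below; no result of \cite{CS} is assumed.

That the residue theorem underlies tropical balancing is a familiar idea. The closest statement to our computation that we know is due to Ranganathan and Wise \cite{RW}. Using balanced piecewise linear functions, they show that a map from a genus $0$ log curve to the logarithmic torus is determined up to translation by its contact orders. They offer their results as a principle behind Theorem \ref{thm:main}, referring to \cite{CS,AM} for the determination of the moduli space itself. Ascher and Molcho \cite{AM}, building on work of Gillam and Molcho, use polyhedral methods to describe the stack structure and to treat subtori of any rank; we do not pursue those refinements. Chains of orbits also appear in the study of $\GG_m$-actions on smooth projective varieties; see for example \cite{ORSW}.
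\end{remark}

From the general theory of stable log maps we need only the existence theorem \cite[Cor 3.10]{AC}. It applies to any projective generalized Deligne-Faltings target, a hypothesis which we recall and check for $X$ in Appendix \ref{app:DF}. It says that $\cK$ is an algebraic stack with an fs log structure, that log morphisms $S\to\cK$ from an fs log scheme are the same as stable log maps over $S$ with the given discrete data, and that the forgetful morphism
\[
\Phi:\cK\lra\fM_{0,2}(X,\beta_0)
\]
is representable and finite. In particular, $\cK$ is a proper Deligne-Mumford stack.

We show that $\cK$ is normal in Section \ref{sec:smooth}, carry out the residue computation in Section \ref{sec:forms}, and deduce both theorems in Section \ref{sec:cycle}.

\medskip
\noindent\textbf{Prerequisites:} We use the basic facts on log smooth morphisms from \cite{Kato} and on log curves from \cite{FKato}.

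\section{Log smoothness and normality}\label{sec:smooth}
Let $\cK^\circ\subset\cK$ be the open substack on which the log structure is trivial.

\begin{proposition}\label{prop:normal}
$\cK$ is log smooth over $k$. Consequently, $\cK$ is normal and $\cK^\circ$ is dense.
\end{proposition}
\begin{proof}
Let $S\subset S'$ be a strict closed immersion of affine fs log schemes, defined by a square zero ideal $I$. We must extend to $S'$ any stable log map $(\pi:C\to S,\ f:C\to X)$ with data $\Gamma_0$.

The obstruction to extending $C$ to a log curve $C'$ over $S'$ lies in $H^2$ of a quasi-coherent sheaf on $C$ \cite[Prop 3.14]{Kato}. This group vanishes since $S$ is affine and the fibers of $\pi$ are curves, so we may choose such a $C'$. As $X$ is log smooth, $f$ extends locally to $C'$. The log cotangent bundle $\Omega^{\log}_X\simeq\cO_X\otimes_\ZZ M$ is trivial, so by \cite[Prop 3.9]{Kato} the local extensions form a torsor under
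\[
\mathcal{H}om(f^*\Omega^{\log}_X,\pi^*I)\simeq(\pi^*I)^{\oplus\dim X}.
\]
The fibers of $\pi$ have genus $0$, so $H^1(C,\pi^*I)=H^1(C,\cO_C)\otimes I=0$, and $f$ extends globally. Stability and the discrete data are conditions on geometric fibers, and these have not changed. Thus $\cK$ is log smooth.

By \cite[Thm 3.5]{Kato}, an fs log scheme which is log smooth over $k$ admits, \'etale locally, a strict smooth morphism to a normal toric variety. This gives the second assertion.
\end{proof}

\section{One-forms associated to stable log maps}\label{sec:forms}
In this section we determine the stable maps underlying the $k$-points of $\cK$. Such a point is a stable log map $f:(C,p_0,p_\infty)\to X$ over a log point $S=(\Spec k,\cM_S)$.

Each character $\chi^m$, for $m\in M$, is a global section of $\cM_X^{gp}$, and so pulls back to a global section $f^\flat\chi^m$ of $\cM_C^{gp}$. If $z$ is a local coordinate at $p_0$, then the contact order condition gives
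\begin{equation}\label{eq:contact}
f^\flat\chi^m=s\cdot u\cdot z^{\langle m,\lambda\rangle}
\quad\text{near }p_0,\qquad\text{with } s\in\cM_S^{gp},\ u\in\cO_C^*.
\end{equation}
The same holds at $p_\infty$ with exponent $-\langle m,\lambda\rangle$.

The sheaf of log differentials of $C$ over $S$ is $\omega_C(p_0+p_\infty)$ \cite[\S1]{FKato}. Its sections are the one-forms on the normalization of $C$ which are regular apart from simple poles at the special points, and whose residues on the two branches of each node are opposite. The homomorphism
\[
\dlog:\cM_C^{gp}\lra\omega_C(p_0+p_\infty)
\]
kills $\cM_S^{gp}$, and sends $u$ to $du/u$ and $z$ to $dz/z$.

\begin{proposition}\label{prop:orbits}
$C$ is a chain of rational curves $C_1,\dots,C_r$, none of which is contracted by $f$. There are isomorphisms $C_i\simeq\PP^1$ and points $x_i\in X$ such that $p_0=0\in C_1$, $p_\infty=\infty\in C_r$, the point $\infty\in C_i$ is glued to $0\in C_{i+1}$, and
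\[
f|_{C_i}=f_{x_i}.
\]
\end{proposition}
\begin{proof}
The dual graph of $C$ is a tree. Let $C_1,\dots,C_r$ be the components on the path from $p_0$ to $p_\infty$. Choose a coordinate $t_i$ on $C_i$ which is $0$ where the path enters and $\infty$ where it leaves. Let $\theta$ be the form equal to $dt_i/t_i$ on $C_i$ and to $0$ on all components off the path. It is a section of $\omega_C(p_0+p_\infty)$ with residues $1$ at $p_0$ and $-1$ at $p_\infty$. By \eqref{eq:contact}, the form $\dlog f^\flat\chi^m-\langle m,\lambda\rangle\theta$ has residue zero at both markings, so it lies in $H^0(C,\omega_C)=0$. That is,
\begin{equation}\label{eq:ode}
\dlog f^\flat\chi^m=\langle m,\lambda\rangle\,\theta\qquad\text{for all }m\in M.
\end{equation}

We integrate this equation on a component $A$ of $C$. A dense open subset of $A$ maps into a single $T$-orbit $O=\Spec k[\sigma^\perp\cap M]$, where $\sigma$ is a cone in the fan of $X$. For $m\in\sigma^\perp\cap M$, the character $\chi^m$ is a unit on a neighborhood of $O$. Hence, generically on $A$, the section $f^\flat\chi^m$ is the ordinary nonzero function $g_m=\chi^m\circ f$, and the left side of \eqref{eq:ode} is $dg_m/g_m$. The functions $g_m$ determine $f|_A$.

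If $A$ is off the path, then $dg_m=0$. As $k$ has characteristic $0$, each $g_m$ is constant, and $A$ is contracted. If such components existed, one at maximal distance from the path would be contracted and have only one special point, contradicting stability. So $C=C_1\cup\dots\cup C_r$. Each $C_i$ now has exactly two special points, so by stability it is not contracted.

If $A=C_i$, then \eqref{eq:ode} gives $g_m=a_mt_i^{\langle m,\lambda\rangle}$ with $a_m\in k^*$. The homomorphism $m\mapsto a_m$ is a point $x_i\in O$, and $f(t_i)=\lambda(t_i)x_i$.
\end{proof}

\begin{corollary}\label{cor:irred}
Every $k$-point of $\cK^\circ$ is isomorphic to $f_x$ for some $x\in T$, and $\cK$ is irreducible.
\end{corollary}
\begin{proof}
At a point of $\cK^\circ$ the log structure $\cM_S$ is trivial. Then $C$ is smooth and $\cM_C\subset\cO_C$ is the divisorial log structure of $p_0+p_\infty$. By Proposition \ref{prop:orbits}, the underlying map is some $f_x$. The generic point of $C$ has trivial log structure, so its image does as well, which means that $x\in T$. Since $\cM_C\to\cO_C$ is injective, the underlying map determines the log map. Thus the image of the morphism $T\to\cK$ given by the family $(f_x)_{x\in T}$ contains $\cK^\circ$, which is dense by Proposition \ref{prop:normal}.
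\end{proof}

\begin{corollary}\label{cor:finite}
Only finitely many $k$-points of $\cK$ have a given cycle $f_*[C]$.
\end{corollary}
\begin{proof}
Rescaling $t_i$ moves $x_i$ arbitrarily within its $T_0$-orbit, which is the unique dense $T_0$-orbit in $f(C_i)$. The underlying stable map is therefore determined up to isomorphism by the sequence of curves $f(C_1),\dots,f(C_r)$. Each term is a component of the cycle, and $r$ is at most the sum of its multiplicities. This leaves finitely many stable maps, and $\Phi$ is finite.
\end{proof}

\section{The cycle map and the coarse moduli space}\label{sec:cycle}
We use the following standard property of Chow varieties in characteristic $0$ \cite[\S\S I.3, I.6]{Kollar}: if $\cC\to U$ is a flat projective family of nodal curves over a normal variety and $h:\cC\to X$ is a morphism, then $u\mapsto(h_u)_*[\cC_u]$ is a morphism $U\to C(X)$. By Proposition \ref{prop:normal}, this applies to an \'etale atlas $U$ of $\cK$. The two pullbacks to the reduced scheme $U\times_\cK U$ agree on $k$-points, and hence agree. We obtain a morphism
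\[
F:\cK\lra C(X),\qquad f\longmapsto f_*[C].
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:normal} and Corollary \ref{cor:irred}, the proper stack $\cK$ is normal and irreducible, and the points $f_x$ with $x\in T$ are dense in it. Since $F(f_x)=[Z_x]$, the image of $F$ is $\Chowq$.

Let $K$ be the coarse moduli space of $\cK$ \cite{KM}. It is proper and irreducible, and it is normal because it is \'etale locally the quotient of a normal scheme by a finite group. The surjection
\[
G:K\lra\Chowq
\]
induced by $F$ is proper, and is quasi-finite by Corollary \ref{cor:finite}, so it is finite.

If $x,y\in T$ and $Z_x=Z_y$, then intersecting with $T$ gives $T_0x=T_0y$, and so $f_x\simeq f_y$. By Corollary \ref{cor:irred}, $G$ is therefore injective on the $k$-points of a dense open subset of $K$. In characteristic $0$ this forces $G$ to have degree one. A finite birational morphism with normal source is the normalization.
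\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kontsevich}]
As above, the finite representable morphism $\Phi$ has image $\fM$. It is injective on the $k$-points of $\cK^\circ$, since $F$ is. For $x\in T$ the stable map $f_x$ has no nontrivial automorphisms, so a dense open substack of $\fM$ is a scheme. Over this open set $\Phi$ is a finite morphism of degree one. Hence $\cK\to\fM$ is finite, representable, and birational, and $\cK$ is normal.
\end{proof}

\begin{remark}
The published version of \cite{CS} also considers homomorphisms $\GG_m\to T$ which are not injective. Replacing $\lambda$ by $\lambda^e$ with $e\geq1$ changes nothing in Sections \ref{sec:smooth} and \ref{sec:forms}. Now $F(f_x)=e[Z_x]$, so the proof of Theorem \ref{thm:main} identifies the coarse space with the normalization of the image of $\Chowq$ under multiplication of cycles by $e$. That morphism is injective, hence finite and birational onto its image, and the coarse space is again the normalization of $\Chowq$.
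\end{remark}

\appendix
\section{The Deligne-Faltings hypothesis}\label{app:DF}
In \cite{AC}, a log scheme $Y$ is called \emph{generalized Deligne-Faltings} when some homomorphism $P\to\Gamma(Y,\cM_Y/\cO_Y^*)$, with $P$ a sharp fs monoid, lifts locally to a chart. We check this for $X$ using the monoid chosen in \cite[Appendix A]{CS}.

\begin{lemma}
$X$ is generalized Deligne-Faltings.
\end{lemma}
\begin{proof}
Let $\Delta\subset M\otimes\RR$ be the lattice polytope of an ample divisor, and let
\[
P=\{(m,n)\in M\times\NN: m\in n\Delta\}.
\]
The variety $X$ is covered by the open sets $U_w=\Spec k[Q_w]$, where $w$ is a vertex of $\Delta$ and $Q_w=M\cap\RR_{\geq0}(\Delta-w)$. Inverting $(w,1)$ in $P$ gives $Q_w\oplus\ZZ(w,1)$. The homomorphism
\[
P\lra\Gamma(U_w,\cM_X),\qquad(m,n)\longmapsto\chi^{m-nw}
\]
sends $(w,1)$ to $1$ and induces the standard chart on $Q_w$, so it is a chart. On $U_w\cap U_{w'}$ the two charts differ by the units $\chi^{n(w-w')}$, and so they agree modulo $\cO_X^*$.
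\end{proof}

\end{document}
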